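\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\epsilon}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{ahlfors}{Ahlfors' theorem}
\newtheorem*{mergelyan}{Runge--Mergelyan theorem}

\title{\bf A short construction of compact complete proper\\
minimal immersions in strictly convex domains of $\R^3$}
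\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
\noindent{\bf Abstract}\quad Let $C\subset\R^3$ be a bounded regular domain
which is strictly convex. Alarc\'on proved that a compact minimal surface with
boundary on $\partial C$ can be approximated by complete ones that are proper in
$C$ and continuous up to the boundary. We give a short proof. It iterates one
explicit deformation, a rotation of the Weierstrass data about a moving null
axis, and it needs only classical function theory on Riemann surfaces.
}\end{quote}

\section{Introduction}

Calabi asked whether a complete minimal surface in $\R^3$ can be bounded.
Nadirashvili \cite{N} showed that it can, by applying Runge's theorem and the
L\'opez--Ros transformation \cite{LR} on labyrinths in the disk. Mart\'in and
Morales \cite{MM1,MM2} made the examples proper in a convex domain, and
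Alarc\'on, Ferrer and Mart\'in \cite{AFM} did so for every finite topology.
Another refinement, due to Mart\'in and Nadirashvili \cite{MN} for disks and to
Alarc\'on \cite{A1} in general, gives complete examples that are compact in the
following sense.

\begin{definition}
Let $M$ be a domain in a compact Riemann surface. A minimal immersion
$M\to\R^3$ is called compact if it is the restriction of a continuous map on
$\oM$.
\end{definition}

In \cite{A2}, Alarc\'on obtained compactness and properness simultaneously.

\begin{theoremintro}
Let $C\subset\R^3$ be a strictly convex bounded regular domain. Every finite
topological type is realized by a compact complete proper minimal immersion
$X:M\to C$. If the Plateau problem is solvable for a finite family $\Sigma$ of
closed curves on $\partial C$, then there are such immersions with
$X(\partial M)$ arbitrarily close to $\Sigma$ in the Hausdorff distance.
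\end{theoremintro}

The proof in \cite{A2} iterates \cite[Lemma 5]{AFM}, which contains the whole
labyrinth construction. A second proof is due to Alarc\'on, Drinovec
Drnov\v sek, Forstneri\v c and L\'opez \cite[Theorem 1.2]{ADFL1}, who
simplified its properness part in \cite{ADFL2}; see also \cite{AFL}. They solve
a Riemann--Hilbert problem on small disks along the boundary, following
Alarc\'on and Forstneri\v c \cite{AF2}, and transfer the solutions to the
surface by gluing holomorphic sprays. For completeness they need, in addition,
the Mergelyan theorem for conformal minimal immersions and the exposing of
boundary points of Forstneri\v c and Wold \cite{FW}. The recent paper
\cite{AF3} also combines the Riemann--Hilbert method with exposing. These works
go beyond the theorem above: they fix the conformal structure, control the flux,
and cover higher dimensions and more general domains.

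Our purpose is to give a simpler proof of the theorem, in the precise form
established in \cite{A2} (Theorem \ref{th:main} below). Let $\Phi=2\partial X$
be the Weierstrass form of a minimal immersion of a bordered surface $\oM$, and
let $h$ be a nonconstant holomorphic function with $|h|=1$ on $\partial M$. For
a meromorphic null vector field $V$ and a large integer $N$, we replace $\Phi$ by
\[
\Phi+F\times\Phi+\tfrac12(F\cdot\Phi)F,\qquad F=2\sqrt N\,h^N\,V.
\]
This is the image of $\Phi$ under a complex rotation, so it is again null and has
no zeros. It is defined on all of $\oM$, so nothing has to be glued. After an
exponentially small correction of the periods, it moves each boundary point a
prescribed distance $r$ within a prescribed plane, up to a small error. The main
observation is that the same deformation \emph{already increases the intrinsic
distance to the boundary} by $\frac12\min r$, because its last term dominates in
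a thin band around all of $\partial M$. Labyrinths, exposed points and
approximation theorems for minimal surfaces are therefore unnecessary.

Several ideas in the proof are borrowed. The scaling $\sqrt N\,h^N$, for which
the linear term disappears upon integration and the quadratic term survives,
comes from \cite[Lemma 3.1]{AF2} and \cite[Lemma 3.1]{ADFL1}, where it is applied
to spinors on the disk. Our formula is a global version of that deformation. (For
functions, Riemann--Hilbert problems on bordered surfaces were treated by
\v Cerne \cite{Ce}.) The period correction is a simple case of the period
dominating sprays of \cite{AF1}. Gaining length by fast oscillation goes back to
Nash \cite{Na}, and bounding the displacement by Pythagoras' theorem goes back to
Nadirashvili; we use the latter as in \cite{MN} and \cite[Section 4]{ADFL1}.
Reaching $\partial C$ by tangential steps is a standard method for proper
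holomorphic disks \cite{FG}, and the way we alternate it with the gain of length
follows \cite{ADFL1,ADFL2}. What we add is the global formula and the length
estimate that comes with it.

\section{Preliminaries and background}

This section fixes the notation, states the two classical theorems on which the
proof rests, and proves the deformation lemmas.

\subsection{Riemann surfaces}

Fix a compact Riemann surface $M'$ with a Riemannian metric. As in \cite{A2}, a
\emph{multicycle} $\J$ is a nonempty finite family of analytic Jordan curves
bounding pairwise disjoint closed disks in $M'$, and $M(\J)$ is the complement
of these disks. Let $M=M(\J)$. A map or a form is called holomorphic or
meromorphic on $\oM$ if it is so on a neighborhood of $\oM$.

\begin{ahlfors}[\cite{Ah}]
There is a holomorphic function $h$ on $\oM$ with $|h|<1$ in $M$ and $|h|=1$ on
$\partial M$.
\end{ahlfors}

We fix $h$. By the maximum principle it has a zero $p_0\in M$, and by Hopf's
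lemma $dh\ne0$ on $\partial M$. So, for $\tau<1$ close to $1$, the function $h$
is an unbranched covering from the collar
\[
A_\tau=\{p\in\oM : |h(p)|\ge\tau\}
\]
onto the annulus $\{\tau\le|\zeta|\le1\}$. Lifting radii, we get for each
$p\in\partial M$ an arc $\sigma_p:[\tau,1]\to A_\tau$, depending continuously on
$p$, with $\sigma_p(1)=p$ and $h(\sigma_p(s))=s\,h(p)$.

\begin{mergelyan}[{\cite{B,R}; see \cite[Section 2]{FFW}}]
Let $\Gamma\subset M'$ be a compact set with empty interior whose complement has
finitely many components, and choose a point in each component. Every continuous
function on $\Gamma$ is a uniform limit of meromorphic functions on $M'$ with
poles only at the chosen points.
\end{mergelyan}

We apply this to two sets. The first is $\partial M$. Here the approximating
functions are meromorphic on $\oM$, with no pole in $\oM$ other than $p_0$. The
second is a standard bouquet $\beta_1\cup\dots\cup\beta_\ell\subset M$: the
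$\beta_j$ are piecewise smooth Jordan curves that meet only at one point and form
a homology basis of $M$, and each component of the complement in $M'$ contains
one of the removed disks. Here the approximating functions are holomorphic on
$\oM$.

\subsection{Convex domains and Hausdorff distance}\label{sub:convex}

Throughout, $C\subset\R^3$ is a strictly convex bounded regular domain. This
means that $C$ is bounded and convex, and that $\partial C$ is a surface of class
at least $\mathcal C^2$ with positive principal curvatures. We assume $0\in C$.
The Hausdorff distance $\delta^H(S,T)$ between two compact sets is the least
$t\ge0$ such that each lies in the closed $t$-neighborhood of the other.

Let $\psi$ be the Minkowski functional of $C$. Then $\psi^2$ is $\mathcal C^1$ on
$\R^3$ and $\mathcal C^2$ away from $0$, and its Hessian
$2\,d\psi\otimes d\psi+2\psi\Hess\psi$ is homogeneous of degree $0$. This Hessian
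is positive definite: $\Hess\psi\ge0$ by convexity, and $\Hess\psi>0$ on
$\ker d\psi$ by the curvature assumption. Let $\rho$ be a small positive multiple
of $\psi^2-1$. Then $C=\{\rho<0\}$, $\partial C=\{\rho=0\}$, and Taylor's formula
gives a constant $a\in(0,\frac14]$ such that
\begin{equation}\label{eq:taylor}
2a\|y\|^2\le\rho(x+y)-\rho(x)-\nabla\rho(x)\cdot y\le\tfrac12\|y\|^2
\qquad\text{for all }x,y\in\R^3.
\end{equation}

\emph{A nonconstant harmonic map $X:M\to\overline C$ takes its values in $C$.}
Indeed, if it takes a value $x\in\partial C$, then \eqref{eq:taylor} gives
$\nabla\rho(x)\cdot(X-x)\le-2a\|X-x\|^2$. The left side is harmonic and attains
its maximum $0$. So it vanishes identically, and $X\equiv x$.

\subsection{Minimal immersions and complex rotations}

On $\CC^3$ the products $z\cdot w$ and $z\times w$ are complex bilinear, and
$\|z\|$ is the Hermitian norm. A vector $z$ is \emph{null} if $z\cdot z=0$, and
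then $\|\re z\|=\|z\|/\sqrt2$. Two nonzero null vectors with $z\cdot w=0$ are
proportional, since a nondegenerate bilinear form on $\CC^3$ cannot vanish on a
plane.

Let $\I(M)$ be the set of maps $X:\oM\to\R^3$ that extend to conformal minimal
immersions of a neighborhood of $\oM$. For $X\in\I(M)$, the $\CC^3$-valued form
$\Phi=2\partial X$ is holomorphic, null and nowhere zero, and it has no real
periods. Conversely, every such form on $\oM$ defines an element $\re\int\Phi$ of
$\I(M)$. The induced length element is $ds_X=\|\Phi\|/\sqrt2$. We write $\dist_X$
for the corresponding distance on $\oM$, and
\[
L(X)=\dist_X(p_0,\partial M).
\]

For $F\in\CC^3$, let $R(F)$ be the exponential of the skew-symmetric linear map
$z\mapsto F\times z$. It belongs to $SO(3,\CC)$, so it takes nonzero null vectors
to nonzero null vectors. If $F$ is null, then $F\times(F\times z)=(F\cdot z)F$,
and the exponential series has only three terms:
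\begin{equation}\label{eq:rot}
R(F)z=z+F\times z+\tfrac12(F\cdot z)F.
\end{equation}

\subsection{Preliminary lemmas}

The first lemma removes small periods by a small rotation.

\begin{lemma}\label{lem:periods}
Let $X\in\I(M)$ and $\Phi=2\partial X$. There is a constant $c>0$ with the
following property. If $\Psi$ is a holomorphic $\CC^3$-valued $1$-form on $\oM$
and $\eta=\sum_j\int_{\beta_j}\|\Psi-\Phi\|$ is small enough, then $R(G)\Psi$ has
no real periods for some holomorphic $G:\oM\to\CC^3$ with $\|G\|\le c\,\eta$ on
$\oM$.
\end{lemma}

\begin{proof}
Put $P(\Psi)=(\re\int_{\beta_j}\Psi)_j\in\R^{3\ell}$. We claim that the real
linear map $G\mapsto P(G\times\Phi)$, defined on holomorphic maps
$G:\oM\to\CC^3$, is onto. Let $(a_1,\dots,a_\ell)\in(\R^3)^\ell$ be orthogonal to
its image. Then
\[
\sum_j\re\int_{\beta_j}G\cdot(\Phi\times a_j)=0
\]
for every holomorphic $G$, and hence, by the Runge--Mergelyan theorem, for every
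continuous $G$ on the bouquet. Thus $\Phi\times a_j=0$ along $\beta_j$. So $a_j$
is both real and null, that is, $a_j=0$. This proves the claim.

Let $t\mapsto G_t$, $t\in\R^{3\ell}$, be a linear right inverse. Since
$P(\Phi)=0$ and $P(G_t\times\Phi)=t$, there is a constant $c_0$, independent of
$\Psi$, such that
\[
\|t-P(R(G_t)\Psi)\|\le c_0(\|t\|^2+\eta)\qquad\text{for }\|t\|\le1.
\]
For small $\eta$, the map $t\mapsto t-P(R(G_t)\Psi)$ therefore sends the ball
$\{\|t\|\le2c_0\eta\}$ into itself. By Brouwer's theorem it has a fixed point $t$,
and we take $G=G_t$.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:main}
Let $X\in\I(M)$, and let $\nu:\partial M\to\R^3$ and $r:\partial M\to(0,\infty)$
be continuous. For every compact $K\subset M$ and every $\ep>0$ there is
$Y\in\I(M)$ such that:
\begin{enumerate}[\rm (a)]
\item $ds_Y\ge(1-\ep)\,ds_X$ on $K$;
\item $\big|\,\|Y-X\|-r\,\big|<\ep$ and $|(Y-X)\cdot\nu|<\ep$ on $\partial M$;
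\item $L(Y)>L(X)+\frac12\min r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=2\partial X$ and $r_0=\min r$. We may assume $\ep<r_0/7$.

\medskip\noindent\emph{Step 1: the axis.} We find a meromorphic $\CC^3$-valued
map $V$ on $\oM$, with $V\cdot V=0$ and no pole other than $p_0$, such that the
null meromorphic map
\[
W=\frac{h\,(V\cdot\Phi)}{dh}\,V
\]
satisfies
\begin{equation}\label{eq:W}
\big|\,\|W\|/\sqrt2-r\,\big|<\ep\quad\text{and}\quad|W\cdot\nu|<\ep
\qquad\text{on }\partial M.
\end{equation}

Let $\mathcal N$ be the unit normal of $X$ and $e_3=(0,0,1)$. Choose a continuous
map $\nu':\partial M\to\R^3$ with $\sqrt2\,r\|\nu'-\nu\|<\ep$ that avoids the
lines $\R e_3$ and $\R\mathcal N(p)$ at every $p\in\partial M$. To do so, take a
smooth approximation $\tilde\nu$ of $\nu$ and add a small constant vector not of
the form $se_3-\tilde\nu(p)$ or $s\mathcal N(p)-\tilde\nu(p)$, with $s\in\R$ and
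$p\in\partial M$. The excluded vectors form a set of measure zero in $\R^3$.

Define $g:\partial M\to\CC$ by stereographic projection, and let $v(g)$ be the
usual Weierstrass vector:
\[
\frac{\nu'}{\|\nu'\|}=\frac{(2\re g,\,2\im g,\,|g|^2-1)}{|g|^2+1},
\qquad v(g)=\big(1-g^2,\;i(1+g^2),\;2g\big).
\]
Then $v(g)$ is null and nonzero, and $v(g)\cdot\nu'=0$. The form $v(g)\cdot\Phi$
has no zero on $\partial M$: at a zero, $\Phi$ would be proportional to $v(g)$, so
$\nu'$ would be normal to $X$. Hence there is a continuous $f>0$ on $\partial M$
for which $V=f\,v(g)$ gives $\|W\|=\sqrt2\,r$. Since $W\cdot\nu'=0$, this $V$
satisfies \eqref{eq:W}. Finally, use the Runge--Mergelyan theorem to replace $f$
and $g$ by meromorphic functions whose only possible pole in $\oM$ is $p_0$. The
map $V=f\,v(g)$ stays null, and \eqref{eq:W} persists if the approximation is
close enough.

Fix $\tau<1$ so close to $1$ that the arcs $\sigma_p$ are defined and
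\begin{equation}\label{eq:tau}
\min_{A_\tau}\|W\|/\sqrt2>r_0-\ep,\qquad\dist_X(p_0,A_\tau)>L(X)-\ep.
\end{equation}

\medskip\noindent\emph{Step 2: the deformation.} Choose $k$ so that $h^kV$ is
holomorphic on $\oM$. For $N\ge k$, the null map $F_N=2\sqrt N\,h^NV$ is
holomorphic on $\oM$, and $\|F_N\|=O(\sqrt N\,|h|^{N-k})$. By \eqref{eq:rot} and
the definition of $W$,
\[
\Psi_N:=R(F_N)\Phi=\Phi+2\sqrt N\,h^N\,V\times\Phi+W\,d(h^{2N}).
\]
As $N\to\infty$, we have $\Psi_N=O(N)$ on $\oM$, and $\Psi_N\to\Phi$
exponentially fast on each compact subset of $M$. Lemma \ref{lem:periods} gives
holomorphic maps $G_N$, tending to $0$ exponentially fast on $\oM$, such that
$\Phi_N:=R(G_N)\Psi_N$ has no real periods. Being obtained from $\Phi$ by
rotations, $\Phi_N$ is null and nowhere zero. Thus
\[
Y_N:=X(p_0)+\re\int_{p_0}\Phi_N\ \in\ \I(M).
\]
Since $N\|G_N\|\to0$, we have $\Phi_N-\Psi_N\to0$ uniformly on $\oM$. It follows
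that $\Phi_N\to\Phi$ and $Y_N\to X$ uniformly on compact subsets of $M$, so
$Y=Y_N$ satisfies (a) for large $N$. It also follows that, uniformly on $A_\tau$,
\begin{equation}\label{eq:key}
\big\|\Phi_N-\Phi-W\,d(h^{2N})\big\|\le\big(O(\sqrt N)\,|h|^N+o(1)\big)\,|dh|.
\end{equation}
We deduce both (b) and (c) from this estimate.

\medskip\noindent\emph{Step 3: the boundary values.} Integrate \eqref{eq:key}
along $\sigma_p$. The right side contributes $o(1)$, because
$\sqrt N\int_\tau^1s^N\,ds<1/\sqrt N$. The initial point of $\sigma_p$ lies in
the compact set $\{|h|\le\tau\}$, where $Y_N-X\to0$. Hence, uniformly in
$p\in\partial M$,
\begin{align*}
Y_N(p)-X(p)&=\re\Big(h(p)^{2N}\int_\tau^1W(\sigma_p(s))\,d(s^{2N})\Big)+o(1)\\
&=\re\big(h(p)^{2N}W(p)\big)+o(1).
\end{align*}
The second equality holds because the measures $d(s^{2N})$ tend to the unit mass
at $s=1$. The vector $h(p)^{2N}W(p)$ is null and $|h(p)|=1$. So its real part has
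norm $\|W(p)\|/\sqrt2$, and the product of this real part with $\nu(p)$ is at most
$|W(p)\cdot\nu(p)|$ in absolute value. Now \eqref{eq:W} gives (b) for large $N$.

\medskip\noindent\emph{Step 4: the gain of length.} For large $N$, the band
$B_N=\{p\in\oM:|h(p)|^{2N}\ge\frac14\}$ lies in $\{|h|>\tau\}$. On $B_N$ we have
$|d(h^{2N})|\ge\frac N2|dh|$, while
$\|\Phi_N-W\,d(h^{2N})\|\le O(\sqrt N)\,|dh|$ by \eqref{eq:key}. So, by
\eqref{eq:tau}, for large $N$,
\[
ds_{Y_N}\ge(r_0-\ep)\,|d(h^{2N})|\qquad\text{on }B_N.
\]
Every path from $p_0$ to $\partial M$ ends with an arc in $B_N$ along which
$|h|^{2N}$ goes from $\frac14$ to $1$. This arc has $Y_N$-length at least
$\frac34(r_0-\ep)$. The path also begins with an arc in $\{|h|\le\tau\}$ that
reaches $A_\tau$. On that compact set $ds_{Y_N}/ds_X\to1$ uniformly, so by
\eqref{eq:tau} all such arcs have $Y_N$-length at least $L(X)-\ep$ once $N$ is
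large. The two arcs are disjoint, and therefore
\[
L(Y_N)\ge L(X)-\ep+\tfrac34(r_0-\ep)>L(X)+\tfrac12r_0.\qedhere
\]
\end{proof}

If we take $m$ steps of size $r$, each orthogonal to the displacement accumulated
so far, we gain length of order $mr$ and move a distance of order $\sqrt m\,r$.
This gives the last lemma.

\begin{lemma}\label{lem:long}
Let $X\in\I(M)$, let $K\subset M$ be compact, and let $0<\ep<1$. There is
$Y\in\I(M)$ with $\|Y-X\|<\ep$ on $\oM$, $L(Y)>1/\ep$, and
$ds_Y\ge(1-\ep)\,ds_X$ on $K$.
\end{lemma}

\begin{proof}
Fix $m\in\N$, and put $r=m^{-2/3}$ and $Y_0=X$. For $0\le j<m$, obtain $Y_{j+1}$
by applying Lemma \ref{lem:main} to $Y_j$, with the constant $r$ and with
$\nu=Y_j-X$. If the error allowed in that lemma is small enough, then
$ds_{Y_{j+1}}\ge(1-\ep)^{1/m}ds_{Y_j}$ on $K$, and on $\partial M$
\[
\|Y_{j+1}-X\|^2-\|Y_j-X\|^2=2(Y_{j+1}-Y_j)\cdot\nu+\|Y_{j+1}-Y_j\|^2<2r^2.
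\]
Hence $\|Y_m-X\|^2<2m^{-1/3}$ on $\partial M$, and so on $\oM$ by the maximum
principle. Moreover $L(Y_m)>mr/2=m^{1/3}/2$. Take $Y=Y_m$ with $m$ large.
\end{proof}

\section{The main theorem}

The following statement is \cite[Theorem 1]{A2}, except that we do not require
$\phi$ to be an immersion along the boundary.

\begin{theorem}\label{th:main}
Let $C\subset\R^3$ be a strictly convex bounded regular domain, and let $\J$ be a
multicycle on $M'$. Suppose that $\phi:\overline{M(\J)}\to\overline C$ is
continuous, is a conformal minimal immersion on $M(\J)$, and maps $\J$ into
$\partial C$. For each $\mu>0$ one can find a domain $M_\mu$ and a complete proper
conformal minimal immersion $\phi_\mu:M_\mu\to C$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $M_\mu$ is homeomorphic to $M(\J)$ and $\overline{M_\mu}\subset M(\J)$.
Moreover, $M_\mu$ contains the set of points of $M(\J)$ at distance at least
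$\mu$ from $\J$ (denoted by $\overline{M(\J^\mu)}$ in \cite{A2}).
\item $\phi_\mu$ extends continuously to $\overline{M_\mu}$, and the extension,
also written $\phi_\mu$, maps $\partial M_\mu$ into $\partial C$.
\item $\|\phi_\mu-\phi\|<\mu$ on $\overline{M_\mu}$.
\item $\delta^H\big(\phi(\overline{M(\J)}),\phi_\mu(\overline{M_\mu})\big)<\mu$.
\item $\delta^H\big(\phi(\J),\phi_\mu(\partial M_\mu)\big)<\mu$.
\end{enumerate}
\end{theorem}

In the proof we shrink $M(\J)$ once, so that the image lies inside $C$, and the
domain then stays fixed. We alternate two moves. Lemma \ref{lem:main}, applied
tangentially to the level sets of $\rho$, brings the boundary closer to
$\partial C$ by a fixed factor. Lemma \ref{lem:long} then makes the intrinsic
distance to the boundary large. The displacements are bounded by a geometric
series, so the limit is continuous up to the boundary.

\subsection{Proof of Theorem \ref{th:main}}

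Let $M$ be the domain determined by any multicycle. With $a$ as in
\eqref{eq:taylor}, and for $X\in\I(M)$ with $X(\oM)\subset C$, put
\[
q=\sqrt{1-a}<1,\qquad\gap(X)=\max_{\partial M}\sqrt{-\rho\circ X}.
\]
We first carry out the iteration; compare \cite[Theorem 1.9]{ADFL2}.

\begin{proposition}\label{prop}
Let $X\in\I(M)$ satisfy $X(\oM)\subset C$. There is a continuous map
$Z:\oM\to\overline C$ such that $Z(\partial M)\subset\partial C$, the restriction
$Z:M\to C$ is a complete proper conformal minimal immersion, and
\[
\|Z-X\|\le\frac{2}{1-q}\,\gap(X)\qquad\text{on }\oM.
\]
\end{proposition}

\begin{proof}
Starting from $X_0=X$ and $K_0=\{p_0\}$, we construct $X_n\in\I(M)$ and compact
sets $K_n\subset M$ such that, for $n\ge1$:
\begin{enumerate}
\item[(A$_n$)] $X_n(\oM)\subset C$ and $\gap(X_n)<q\gap(X_{n-1})$;
\item[(B$_n$)] $\|X_n-X_{n-1}\|<2\gap(X_{n-1})$ on $\oM$;
\item[(C$_n$)] $ds_{X_n}>2^{-1/2^n}ds_{X_{n-1}}$ on $K_{n-1}$;
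\item[(D$_n$)] $K_n\supset K_{n-1}\cup\{|h|\le1-\frac1n\}$ and
$\dist_{X_n}(p_0,M\setminus K_n)>n$.
\end{enumerate}

Suppose that $X_{n-1}$ and $K_{n-1}$ are given. Apply Lemma \ref{lem:main} to
them with
\[
\nu=\nabla\rho\circ X_{n-1},\qquad r=\sqrt{-\rho\circ X_{n-1}}.
\]
By (b) and \eqref{eq:taylor}, the resulting immersion $Y$ satisfies
\[
-(1-2a)r^2-O(\ep)\le\rho\circ Y\le-\tfrac12r^2+O(\ep)\qquad\text{on }\partial M.
\]
For small $\ep$ we thus have $-q^2r^2<\rho\circ Y<0$ and $\|Y-X_{n-1}\|<2r$ on
$\partial M$. By the convex hull property, the maximum principle and (a), the map
$Y$ satisfies (A$_n$), (B$_n$) and (C$_n$) in place of $X_n$. These are strict
inequalities on compact sets. So Lemma \ref{lem:long}, applied to $Y$ and
$K_{n-1}$, gives $X_n$ that still satisfies them and has $L(X_n)>n$. Then
(D$_n$) holds for $K_n=\{|h|\le\tau\}$ with $\tau$ close to $1$. This completes
the recursion.

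By (A$_n$) and (B$_n$), the maps $X_n$ converge uniformly on $\oM$ to a continuous
map $Z:\oM\to\overline C$ that satisfies the stated bound. Since
$\gap(X_n)\to0$, we have $Z(\partial M)\subset\partial C$. The $X_n$ are harmonic,
so their derivatives converge locally uniformly in $M$. Hence $Z$ is harmonic in
$M$ and $\partial Z$ is null. Multiplying the inequalities (C$_k$) for $k>n$ gives
\[
ds_Z\ge\tfrac12\,ds_{X_n}\qquad\text{on }K_n.
\]
The sets $K_n$ cover $M$, so $Z$ is a conformal minimal immersion on $M$. A
divergent path from $p_0$ leaves every $K_n$, so by (D$_n$) its $Z$-length is at
least $n/2$ for every $n$. Thus $Z$ is complete. By Subsection \ref{sub:convex},
$Z(M)\subset C$. Finally, the preimage of a compact subset of $C$ is closed in
$\oM$ and misses $\partial M$, so $Z:M\to C$ is proper.
\end{proof}

Now let $\phi$ and $\mu$ be as in Theorem \ref{th:main}. Each curve of $\J$ is
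analytic, so it has an annular neighborhood with a holomorphic coordinate $z$ in
which the curve is $\{|z|=1\}$ and $M(\J)$ is the side $\{|z|<1\}$. For $s<1$
close to $1$, the circles $\{|z|=s\}$ form a multicycle, which determines a domain
$\Omega_s$ with the properties in (i). Radial compression in the annuli gives
homeomorphisms $\theta_s:\overline{M(\J)}\to\overline{\Omega_s}$ that tend
uniformly to the identity as $s\to1$.

The restriction of $\phi$ to $\overline{\Omega_s}$ belongs to $\I(\Omega_s)$, and
it takes values in $C$ by Subsection \ref{sub:convex}. Its gap tends to $0$ as
$s\to1$, because $\rho\circ\phi$ is continuous and vanishes on $\J$. Since $q$
depends only on $C$, we can fix $s$ so that
\[
\frac2{1-q}\,\gap\big(\phi|_{\overline{\Omega_s}}\big)<\frac\mu2
\qquad\text{and}\qquad
\|\phi\circ\theta_s-\phi\|<\frac\mu2\quad\text{on }\overline{M(\J)}.
\]
Let $M_\mu=\Omega_s$, and let $\phi_\mu$ be the map given by Proposition
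\ref{prop} for $X=\phi|_{\overline{\Omega_s}}$. Then (i), (ii) and (iii) hold.
Moreover, $\|\phi_\mu\circ\theta_s-\phi\|<\mu$ on $\overline{M(\J)}$. This gives
(iv) and (v), because $\theta_s$ maps $\overline{M(\J)}$ onto $\overline{M_\mu}$
and $\J$ onto $\partial M_\mu$. \qed

\subsection{Some consequences}

The two corollaries below make up the theorem stated in the introduction.

\begin{corollary}
For every finite genus and every finite positive number of ends, there is a
compact complete proper minimal immersion $M\to C$ with that topology.
\end{corollary}

\begin{proof}
Take $M'$ of the given genus and a nonconstant meromorphic function $u$ on $M'$.
Choose a multicycle $\J$ with the given number of curves, so that one of its disks
contains in its interior the finitely many poles and critical points of $u$. For
small $\lambda>0$, the planar map $X=\lambda(\re u,\im u,0)$ belongs to
$\I(M(\J))$ and takes values in $C$. Apply Proposition \ref{prop}.
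\end{proof}

As in \cite{A2}, the solutions of the Plateau problem that we consider are
connected and immersed. Precisely, a solution for $\Sigma$ is a continuous map of
a compact connected bordered Riemann surface that is a conformal minimal immersion
in the interior and takes the boundary onto $\Sigma$.

\begin{corollary}\label{cor:plateau}
Let $\Sigma\subset\partial C$ be a finite family of closed curves for which the
Plateau problem has a solution, and let $\xi>0$. There is a compact complete
proper minimal immersion $X:M\to C$, with the topology of that solution, such that
$\delta^H(\Sigma,X(\partial M))<\xi$.
\end{corollary}

\begin{proof}
Attaching a disk to each boundary curve identifies the bordered surface with some
$\overline{M(\J)}$. The solution takes values in $\overline C$ by the convex hull
property. Apply Theorem \ref{th:main} with $\mu=\xi$.
\end{proof}

\subsection{The case of the disk}

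A smooth Jordan curve bounds a disk of least area, and this disk has no interior
branch points \cite{O,G}. So Corollary \ref{cor:plateau} applies to every smooth
Jordan curve on $\partial C$. The resulting domain is a disk with analytic
boundary, and the Riemann map identifies its closure with the closed unit disk
$\overline\D$. Every connected compact subset of $\partial C$ is a Hausdorff limit
of such curves \cite[Lemma 4]{MM2}. We thus recover one more result of \cite{A2}.

\begin{corollary}
Let $S\subset\partial C$ be nonempty, compact and connected, and let $\xi>0$. Some
compact complete proper minimal immersion $X:\D\to C$ satisfies
$\delta^H(S,X(\partial\D))<\xi$.
\end{corollary}

\begin{thebibliography}{ADFL2}\small

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Open Riemann surfaces and extremal problems
on compact subregions}. Comment. Math. Helv. 24 (1950), 100--134.

\bibitem[A1]{A1} A. Alarc\'on, \emph{Compact complete minimal immersions in
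$\R^3$}. Trans. Amer. Math. Soc. 362 (2010), 4063--4076.

\bibitem[A2]{A2} A. Alarc\'on, \emph{Compact complete proper minimal immersions in
strictly convex bounded regular domains of $\R^3$}. arXiv preprint (2008); AIP
Conf. Proc. 1260 (2010), 105--111.

\bibitem[ADFL1]{ADFL1} A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and
F. J. L\'opez, \emph{Every bordered Riemann surface is a complete conformal minimal
surface bounded by Jordan curves}. Proc. Lond. Math. Soc. (3) 111 (2015),
851--886. arXiv:1503.00775.

\bibitem[ADFL2]{ADFL2} A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and
F. J. L\'opez, \emph{Minimal surfaces in minimally convex domains}. Trans. Amer.
Math. Soc. 371 (2019), 1735--1770. arXiv:1510.04006.

\bibitem[AFM]{AFM} A. Alarc\'on, L. Ferrer and F. Mart\'in, \emph{Density theorems
for complete minimal surfaces in $\R^3$}. Geom. Funct. Anal. 18 (2008), 1--49.

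\bibitem[AF1]{AF1} A. Alarc\'on and F. Forstneri\v c, \emph{Null curves and
directed immersions of open Riemann surfaces}. Invent. Math. 196 (2014), 733--771.

\bibitem[AF2]{AF2} A. Alarc\'on and F. Forstneri\v c, \emph{The Calabi--Yau
problem, null curves, and Bryant surfaces}. Math. Ann. 363 (2015), 913--951.
arXiv:1308.0903.

\bibitem[AF3]{AF3} A. Alarc\'on and F. Forstneri\v c, \emph{The Calabi--Yau and
Sullivan conjectures for minimal surfaces with symmetries}. arXiv:2610.31847
(2026).

\bibitem[AFL]{AFL} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Minimal
surfaces from a complex analytic viewpoint}. Springer, 2021.

\bibitem[B]{B} E. Bishop, \emph{Subalgebras of functions on a Riemann surface}.
Pacific J. Math. 8 (1958), 29--50.

\bibitem[Ce]{Ce} M. \v Cerne, \emph{Nonlinear Riemann--Hilbert problem for
bordered Riemann surfaces}. Amer. J. Math. 126 (2004), 65--87.

\bibitem[FFW]{FFW} J. E. Forn{\ae}ss, F. Forstneri\v c and E. F. Wold,
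\emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and
Mergelyan}. In: Advancements in complex analysis, Springer, 2020, 133--192.
arXiv:1802.03924.

\bibitem[FG]{FG} F. Forstneri\v c and J. Globevnik, \emph{Discs in pseudoconvex
domains}. Comment. Math. Helv. 67 (1992), 129--145.

\bibitem[FW]{FW} F. Forstneri\v c and E. F. Wold, \emph{Bordered Riemann surfaces
in $\CC^2$}. J. Math. Pures Appl. 91 (2009), 100--114.

\bibitem[G]{G} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed
mean curvature}. Ann. of Math. (2) 97 (1973), 275--305.

\bibitem[LR]{LR} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal
surfaces of genus zero}. J. Differential Geom. 33 (1991), 293--300.

\bibitem[MM1]{MM1} F. Mart\'in and S. Morales, \emph{Complete proper minimal
surfaces in convex bodies of $\R^3$}. Duke Math. J. 128 (2005), 559--593.

\bibitem[MM2]{MM2} F. Mart\'in and S. Morales, \emph{Complete proper minimal
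surfaces in convex bodies of $\R^3$, II. The behavior of the limit set}. Comment.
Math. Helv. 81 (2006), 699--725.

\bibitem[MN]{MN} F. Mart\'in and N. Nadirashvili, \emph{A Jordan curve spanned by a
complete minimal surface}. Arch. Ration. Mech. Anal. 184 (2007), 285--301.

\bibitem[N]{N} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on
negatively curved and minimal surfaces}. Invent. Math. 126 (1996), 457--465.

\bibitem[Na]{Na} J. Nash, \emph{$C^1$ isometric imbeddings}. Ann. of Math. (2) 60
(1954), 383--396.

\bibitem[O]{O} R. Osserman, \emph{A proof of the regularity everywhere of the
classical solution to Plateau's problem}. Ann. of Math. (2) 91 (1970), 550--569.

\bibitem[R]{R} H. L. Royden, \emph{Function theory on compact Riemann surfaces}.
J. Analyse Math. 18 (1967), 295--327.

\end{thebibliography}

\end{document}
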